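\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbf K}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\bPi}{\boldsymbol\Pi}
\newcommand{\bSigma}{\boldsymbol\Sigma}
\newcommand{\bDelta}{\boldsymbol\Delta}
\newcommand{\I}{\mathrm I}
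\newcommand{\II}{\mathrm{II}}

\title[Determinacy and comparability]{Projective Determinacy and the Comparability of Dilators and Ptykes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aczel and Freund have given categorical constructions of fixed points, and of ``almost'' fixed points, for a single dilator. We consider equations between two dilators. Our first result is that analytic determinacy is equivalent to the following statement: for any dilators $D$ and $E$ there is a non-constant dilator $F$ such that one of $D\circ F$ and $E\circ F$ is naturally isomorphic to an initial segment of the other. Our main result is that the corresponding statement for Girard's ptykes, taken at all finite levels, is equivalent to projective determinacy.
\end{abstract}

\maketitle

\section{Introduction: Set existence and comparability}

Which set existence axioms can be recovered from simple assertions about well-orders? One of the first answers in reverse mathematics concerns infinite games. A set $A\subseteq\omega^\omega$ describes a game in which two players take turns to choose natural numbers, and in which one of them tries to steer the resulting sequence into~$A$. For a class $\Gamma$ of sets, $\Gamma$-determinacy asserts that one of the players has a winning strategy whenever $A\in\Gamma$. The following is due to H.~Friedman and Steel (see~\cite[Sections~V.6 and~V.8]{simpson}):

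\begin{theorem}\label{thm:friedman-steel}
The following are equivalent over $\mathbf{ACA_0}$:
\begin{enumerate}[label=(\roman*)]
\item Arithmetical transfinite recursion.
\item Open determinacy.
\item Of any two countable well-orders, one is isomorphic to an initial segment of the other.
\end{enumerate}
\end{theorem}

Stronger axioms have been reached by passing to objects of higher type. A dilator, in the sense of Girard~\cite{girard}, is a functor on well-orders that preserves direct limits and pullbacks. Aczel~\cite{aczel} solved the equation $T(X)\cong X$ for normal dilators~$T$. The solutions can even be chosen functorially: there is a non-constant dilator $F$ with a natural isomorphism $T\circ F\cong F$ (see~\cite{fr-derivatives}). For general $T$ the equation may have no well-founded solution. Freund~\cite{freund-equivalence,freund-categorical} replaced the isomorphism by an almost order preserving map $T(X)\to X$, and showed that the existence of well-founded solutions is then equivalent to $\Pi^1_1$-comprehension. The approach has been extended to iterated $\Pi^1_1$-comprehension~\cite{fr-iterated} and, one type higher, to $\Pi^1_2$-induction~\cite{freund-pilot}.

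How far can such characterizations go? Freund and Rathjen~\cite{fr-iterated} suggest that their principles be seen as large cardinal axioms of the computable realm. All the principles mentioned so far are, however, theorems of $\mathbf{ZFC}$. We will show that elementary statements about dilators and their higher type analogues capture actual large cardinal hypotheses.

The idea is to insist on exact isomorphisms, as Aczel does, but to allow a second dilator on the right side of the equation. This leads to the question whether dilators can be compared. They cannot be compared directly: there is no natural transformation between
\begin{equation*}
D(X)=1+X\qquad\text{and}\qquad E(X)=X+1,
\end{equation*}
in either direction. But the obstacle disappears after a substitution. For $F(X)=\omega+X$, the dilator $D\circ F\cong F$ is an initial segment of $E\circ F$. Can one always find such a substitution? In the following, all well-orders and dilators are countable, and initial segments need not be proper.

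\begin{theorem}\label{thm:dilators}
The following are equivalent over $\mathbf{ZFC}$:
\begin{enumerate}[label=(\roman*)]
\item $\bPi^1_1$-determinacy.
\item For any dilators $D$ and $E$ there is a non-constant dilator $F$ such that one of $D\circ F$ and $E\circ F$ is naturally isomorphic to an initial segment of the other.
\item If dilators $D$ and $E$ satisfy $D(X)\cong E(X)$ for every well-order $X$, then there is a non-constant dilator $F$ with a natural isomorphism $D\circ F\cong E\circ F$.
\end{enumerate}
\end{theorem}

By results of Martin~\cite{martin} and Harrington~\cite{harrington}, statement~(i) holds precisely if every real has a sharp.

Theorems~\ref{thm:friedman-steel} and~\ref{thm:dilators} concern the first two levels of Girard's hierarchy of ptykes~\cite{girard-ressayre}. A $0$-ptyx is a well-order, and an $(n+1)$-ptyx is a functor from $n$-ptykes to well-orders that preserves direct limits and pullbacks. Thus the $1$-ptykes are the dilators. By an inflation we mean an endofunctor $F$ together with a natural transformation $\Id\Rightarrow F$. Our main result reads as follows:

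\begin{theorem}\label{thm:main}
The following are equivalent over $\mathbf{ZFC}$:
\begin{enumerate}[label=(\roman*)]
\item Projective determinacy.
\item For every $n\geq1$ and any $n$-ptykes $P$ and $Q$ there is an inflation $F$ of the category of $(n-1)$-ptykes such that one of $P\circ F$ and $Q\circ F$ is naturally isomorphic to an initial segment of the other.
\item For every $n\geq 1$, if $n$-ptykes $P$ and $Q$ satisfy $P(V)\cong Q(V)$ for every argument $V$, then there is an inflation $F$ with a natural isomorphism $P\circ F\cong Q\circ F$.
\end{enumerate}
More precisely, the instances of (ii) and (iii) for a fixed $n\geq 1$ satisfy
\begin{equation*}
\bDelta^1_{n+1}\text{-determinacy}\quad\Rightarrow\quad\mathrm{(ii)}_n\quad\Rightarrow\quad\mathrm{(iii)}_n\quad\Rightarrow\quad\bPi^1_n\text{-determinacy}.
\end{equation*}
\end{theorem}

Projective determinacy is the standard axiom for the theory of projective sets (see~\cite{moschovakis}), and it corresponds to inner models with any finite number of Woodin cardinals (see~\cite{msw}). Statements (ii) and~(iii), on the other hand, make no mention of games, measures or definability. They only ask that the comparison of well-orders can be made natural. For $n\geq2$ we have not been able to decide whether $\mathrm{(ii)}_n$ is equivalent to $\bPi^1_n$-determinacy.

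Let us discuss the closest earlier work. The idea that ptykes can carry large cardinal structure is due to Kechris. In unpublished notes, which we know through the account of Jeon~\cite{jeon}, he introduced measurable dilators. He also stated, without proof, that projective determinacy is equivalent to the existence of ``half-measurable'' $n$-ptykes for all~$n$, and he left the level-by-level version open. Jeon constructs a measurable dilator from an iterable rank-into-rank embedding. Our Theorem~\ref{thm:measure}, which obtains measures on ptykes from determinacy, is in the spirit of Kechris's claim, although we use our own notion of measure. It is also known that sharps give rise to dilators (see~\cite{afrw}). As far as we know, the comparability principles above have not been considered before.

We end the introduction with an outline of the proof. To derive determinacy we start from Martin's~\cite{martin} auxiliary game. We encode the ranks of its positions into two ptykes that are pointwise isomorphic. Once the isomorphism is natural, a move that decreases the rank can be chosen without knowledge of the auxiliary moves. For the converse we construct indiscernibles by recursion on the type level. The measure at one level allows us to turn any ``graph'' into a ptyx, in a canonical way. We let two players enumerate graphs, as in the games of Solovay and Martin for partition properties of~$\omega_1$ (see~\cite[Section~28]{kanamori}). Given countably many winning strategies, we copy the moves of each strategy to all boards, in the manner of the periodicity theorems (see~\cite[Chapter~6]{moschovakis}). All boards then produce the same ptyx, which yields the measure at the next level. Finally, $F$ arises as an Ehrenfeucht-Mostowski functor.

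\section{Preliminaries: Ptykes and graphs}

This section gives a presentation of ptykes that is uniform in the type level. The basic facts are essentially due to Girard. As in~\cite{freund-categorical,freund-pilot}, we use finite supports to express that direct limits and pullbacks are preserved. We work in $\mathbf{ZFC}$.

\begin{definition}
A \emph{type} is a category $\K$ with a faithful functor $U\mapsto|U|$ into the category of countable well-orders and embeddings, subject to the conditions below. We identify a morphism with the corresponding function, and we call $U$ finite or empty if $|U|$ is.
\begin{enumerate}[label=(T\arabic*)]
\item Every subset of $|V|$ is the range of a morphism into $V$.
\item If morphisms $f,g$ into $V$ satisfy $\rng(f)\subseteq\rng(g)$, then we have $f=g\circ h$ for a morphism $h$.
\item A function $f:|U|\to|V|$ is a morphism if $f\circ e$ is a morphism for every morphism $e$ from a finite object to $U$.
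\item For any $x\in|U|$ there are two morphisms from $U$ to some object $V$ that differ at $x$ and nowhere else.
\item Up to isomorphism there are countably many finite objects, and exactly one of them is empty. For finite $q$ and $q'$, only finitely many of these objects $r$ admit morphisms $q\to r$ and $q'\to r$ whose ranges cover $|r|$.
\end{enumerate}
\end{definition}

For each type we fix a list $\Fin(\K)$, of length at most $\omega$, with one finite object from each isomorphism class. Its members are called \emph{sorts}, and the empty sort is denoted by~$0$. By (T1) and (T2), each finite subset of $|V|$ is the range of exactly one morphism $e:q\to V$ with $q\in\Fin(\K)$. We often view $e$ as an increasing tuple. In particular, the morphisms $q\to V$ are well-ordered lexicographically.

\begin{definition}
A \emph{graph} on a type $\K$ is a functor $G$ that sends each object to a countable set with a binary relation $\prec$, and each morphism to an injection that preserves and reflects $\prec$. We require that each $\sigma\in G(V)$ has a finite support $\supp(\sigma)\subseteq|V|$, in the sense that all morphisms $f:U\to V$ satisfy
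\begin{equation*}
\sigma\in\rng(G(f))\quad\Leftrightarrow\quad\supp(\sigma)\subseteq\rng(f).
\end{equation*}
If every $G(V)$ is a well-order, then $G$ is a \emph{ptyx} on $\K$.
\end{definition}

Supports are natural, i.e.~we have $\supp(G(f)(\sigma))=f[\supp(\sigma)]$. Indeed, the left side is contained in $\rng(f)$, and $\sigma\in\rng(G(\iota))$ is equivalent to $G(f)(\sigma)\in\rng(G(f\circ\iota))$ for every morphism $\iota$ into $U$. Now use (T1).

A \emph{term} of sort $q$ is an element $t\in G(q)$ with support $|q|$. The \emph{trace} $|G|$ is the set of all terms, each tagged with its sort. For $e:q\to V$ we write
\begin{equation*}
t[e]:=G(e)(t).
\end{equation*}
Each element of $G(V)$ has a unique representation of this form, in which $\rng(e)$ is its support. We have $G(f)(t[e])=t[f\circ e]$.

Given a countable set $N$ of symbols with sorts, a \emph{possible edge} is an expression $t[e]\prec t'[e']$, where $t,t'\in N$ and where $e,e'$ are morphisms from the sorts of $t,t'$ to some $r\in\Fin(\K)$ with $\rng(e)\cup\rng(e')=|r|$. A graph is determined by its trace and its \emph{edges}, i.e.~the possible edges that are true. Conversely, any set $S$ of possible edges defines a graph with trace $N$. To decide whether $t[e]\prec t'[e']$ holds over~$V$, factor $e$ and $e'$ through the morphism $r\to V$ with range $\rng(e)\cup\rng(e')$, and check whether the resulting expression lies in $S$.

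\begin{proposition}\label{prop:next-type}
The ptykes on a type $\K$, with natural transformations as morphisms, form a type $\K^+$. The morphisms $P\to Q$ correspond to the functions $|P|\to|Q|$ that preserve sorts and edges.
\end{proposition}
\begin{proof}
Let $\mu:P\Rightarrow Q$ be natural (with order embeddings as components), and consider $\sigma\in P(U)$. Naturality gives $\supp(\mu_U(\sigma))\subseteq\supp(\sigma)$. Suppose that $x$ lies in the second set but not in the first, and take $f,g:U\to V$ as in~(T4). Then $P(f)(\sigma)$ and $P(g)(\sigma)$ are different but have the same image under~$\mu_V$, which is impossible. So $\mu$ preserves supports. It thus maps terms to terms of the same sort, and we have $\mu_V(t[e])=\mu(t)[e]$. Conversely, this equation defines a natural transformation whenever the given function on terms preserves sorts and edges.

We well-order $|P|$ by comparing the positions of sorts in $\Fin(\K)$ first, and by comparing terms of equal sort $q$ in $P(q)$. This order is preserved by morphisms. For~(T1), restrict a ptyx to the elements $t[e]$ with $t$ in the given set of terms. Condition~(T2) is immediate, and (T3) holds because an edge involves at most two terms. For (T4), replace each instance $t[e]$ of the given term $t$ by two adjacent copies, and consider the two obvious morphisms into the resulting ptyx. By (T5) for $\K$, a finite set of sorted symbols admits only finitely many possible edges. This yields (T5) for $\K^+$, as morphisms preserve sorts.
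\end{proof}

\begin{definition}
Let $\K_{-1}$ be the type that consists of one empty object and its identity, and put $\K_{n+1}:=\K_n^+$. For $n\geq0$ the objects of $\K_n$ are called \emph{$n$-ptykes}.
\end{definition}

Thus $\K_0$ is the category of countable well-orders, with $|X|=X$, and $\K_1$ is the category of countable dilators. A dilator is non-constant if it has a term of non-empty sort. Since ptykes are determined by their traces and edges, each $\K_n$ may be replaced by an equivalent small category.

\begin{definition}
An \emph{inflation} of a type $\K$ is a functor $F:\K\to\K$ with a natural transformation $\eta:\Id\Rightarrow F$. It is \emph{finitary} if each element of $|F(U)|$ lies in $\rng(F(e))$ for some $e:q\to U$ with $q$ finite. We say that $F$ \emph{compares} ptykes $P$ and $Q$ on $\K$ if there is a natural transformation from $P\circ F$ to $Q\circ F$, or in the other direction, whose components are isomorphisms onto initial segments.
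\end{definition}

On well-orders we can pass between inflations and dilators. This is special to the lowest level (cf.~Remark~\ref{rmk:pullbacks}).

\begin{lemma}\label{lem:inflation-dilator}
(a) If $F$ is a non-constant dilator, then $X\mapsto F(k+X)$ is an inflation for some $k\in\omega$.

(b) If $F$ is a finitary inflation of $\K_0$, then $X\mapsto F(X^\circ)$ is a non-constant dilator, where $X^\circ:=(\{\bot\}+X)\times\omega$ is ordered lexicographically.
\end{lemma}
\begin{proof}
(a) Pick a term $t$ of sort $k+1$ and put $\eta_X(x):=t[0,\dots,k-1,x]$. For $x<x'$ the values $\eta_X(x)$ and $\eta_X(x')$ are different, and their order does not depend on $X,x,x'$. Since $F(k+\omega)$ is well-founded, $\eta_X$ must be increasing.

(b) Say that $\sigma\in F(X^\circ)$ comes from $Y\subseteq X^\circ$ if it lies in the range of $F(Y\hookrightarrow X^\circ)$. Well-order the finite subsets of $X$ by letting $a<a'$ if the maximum of their symmetric difference lies in $a'$. Let $a$ be the least finite set such that $\sigma$ comes from $a^\circ$. To see that $a$ is a support, we assume that $\sigma$ comes from $b^\circ$ with $b\subseteq X$ and show $a\subseteq b$.

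Suppose we have $x\in a\setminus b$. Pick finite sets $y\subseteq a^\circ$ and $z\subseteq b^\circ$ from which $\sigma$ comes. Let $x^-<x$ be maximal among $\bot$ and the first coordinates in $y\cup z$ below~$x$. For large $m$ we get an embedding $\pi:y\cup z\to X^\circ$ that sends $(x,i)$ to $(x^-,m+i)$ and fixes all other points. Let $\sigma'$ be the preimage of $\sigma$ in $F(y\cup z)$. As $\sigma'$ comes from $z$, on which $\pi$ is the inclusion, we have $F(\pi)(\sigma')=\sigma$. As $\sigma'$ also comes from~$y$, it follows that $\sigma$ comes from $\pi[y]$. So we may replace $x\in a$ by $x^-$, or delete it in case $x^-=\bot$. This contradicts the minimality of $a$.

The resulting dilator is non-constant, because every $X$ embeds into $F(X^\circ)$.
\end{proof}

\section{From comparability to determinacy}

The goal of this section is the last implication in Theorem~\ref{thm:main}. We say that a type $\K$ satisfies the \emph{isomorphism principle} if any ptykes $P,Q$ on $\K$ with $P(V)\cong Q(V)$ for all $V$ admit an inflation $F$ with a natural isomorphism $P\circ F\cong Q\circ F$.

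For a graph $G$ and $\sigma\in G(V)$ we put $\rk(\sigma):=\infty$ if an infinite $\prec$-descending sequence starts at $\sigma$. Otherwise we put
\begin{equation*}
\rk(\sigma):=\sup\{\rk(\tau)+1\,|\,\tau\prec\sigma\}.
\end{equation*}
We regard $\infty$ as larger than all ordinals. In general, morphisms do not preserve inequalities between ranks. The isomorphism principle repairs this:

\begin{proposition}\label{prop:ranks}
Assume that $\K$ satisfies the isomorphism principle, and let $G$ be a graph on $\K$ with well-founded values. Then there is an inflation $F$ such that all $f:U\to U'$ and $\sigma,\tau\in G(F(U))$ satisfy
\begin{equation*}
\rk(\sigma)\leq\rk(\tau)\quad\Leftrightarrow\quad\rk(G(F(f))(\sigma))\leq\rk(G(F(f))(\tau)).
\end{equation*}
\end{proposition}
\begin{proof}
Fix an enumeration of $|G|$. Let $B(V)$ be the set $G(V)$, where elements $t[e]$ are compared by the index of $t$ first and by $e$ second. This is a well-order, say of type $\beta$. Let $W(V)$ consist of the finite sequences in $2+B(V)$, ordered by length and then lexicographically. Its order type is $\lambda=(2+\beta)^\omega$, so that $\beta>0$ implies $\beta\cdot\lambda=\lambda$.

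For $\sigma\in G(V)$, let $L(\sigma)$ be the tree of sequences $\langle(w_1,\sigma_1),\dots,(w_k,\sigma_k)\rangle$ with $k\geq 0$, $w_i\in W(V)$ and $\sigma\succ\sigma_1\succ\dots\succ\sigma_k$. We equip it with the Kleene-Brouwer order that comes from the lexicographic order on $W(V)\times B(V)$. This yields a well-order with maximum~$\langle\rangle$. Its order type $o(\sigma)$ satisfies
\begin{equation*}
o(\sigma)=\Big(\sum_{\tau\prec\sigma}o(\tau)\Big)\cdot\lambda+1=\Big(\sup_{\tau\prec\sigma}o(\tau)\Big)\cdot\lambda+1.
\end{equation*}
The second equation holds because the sum, which is taken along $B(V)$, lies between the supremum $\delta$ and $\delta\cdot\beta$. By induction we obtain $o(\sigma)=\varphi(\rk(\sigma))$ for the strictly increasing function with $\varphi(\alpha)=(\sup_{\gamma<\alpha}\varphi(\gamma))\cdot\lambda+1$. Hence $\rk(\sigma)\leq\rk(\tau)$ is equivalent to $o(\sigma)\leq o(\tau)$.

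Put $Z(V):=\big(\sum_{\sigma\in B(V)}L(\sigma)\big)\cdot\omega$, so that we have $L(\sigma)+Z(V)\cong Z(V)$ for all~$\sigma$. Summing along the lexicographic order on $B(V)^2$, we define
\begin{equation*}
P(V):=\sum_{(\sigma,\tau)}\big(L(\sigma)+Z(V)\big),\qquad Q(V):=\sum_{(\sigma,\tau)}\big(L(\tau)+Z(V)\big).
\end{equation*}
The elements of these orders are finite expressions in natural numbers and elements of $G(V)$. Membership and order depend only on the relation $\prec$ and the order of~$B(V)$, which morphisms preserve and reflect. Thus $P$ and $Q$ are ptykes, where the support of an expression is the union of the supports of its entries.

All summands have the same order type. So there is an isomorphism $c_V:P(V)\to Q(V)$, necessarily unique, and it maps each summand onto the summand with the same index. Let $m(\sigma,\tau)\in P(V)$ and $m'(\sigma,\tau)\in Q(V)$ be the maxima of $L(\sigma)$ and $L(\tau)$ at the beginning of the summands with index $(\sigma,\tau)$. Then we have
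\begin{equation*}
\rk(\sigma)\leq\rk(\tau)\quad\Leftrightarrow\quad c_V(m(\sigma,\tau))\leq m'(\sigma,\tau).
\end{equation*}
The isomorphism principle yields an inflation $F$ for which the maps $c_{F(U)}$ are natural in $U$. As $m$ and $m'$ are natural as well, the claim follows.
\end{proof}

Next, we need a form of Girard's completeness theorem for ptykes (cf.~\cite{girard-ressayre}). A \emph{system} in $\K$ consists of finite objects $u_s$ and morphisms $u_s\to u_{s^\frown\langle a\rangle}$, for $s\in\omega^{<\omega}$ and $a\in\omega$, where $u_{\langle\rangle}$ is empty. For $e:u_s\to V$ and $j\leq\len(s)$ we write $e\res j$ for the composite $u_{s\res j}\to u_s\to V$. A \emph{thread} over $x\in\omega^\omega$ consists of an object $V$ and morphisms $e_k:u_{x\res k}\to V$ with $e_{k+1}\res k=e_k$ for all $k$.

\begin{lemma}\label{lem:complete}
For $n\geq1$ and any $\bPi^1_n$-set $A\subseteq\omega^\omega$ there is a system in $\K_{n-1}$ such that $x\in A$ holds precisely if there is a thread over $x$.
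\end{lemma}
\begin{proof}
Enumerate the non-empty finite sequences as $y_1,y_2,\dots$ with $\len(y_i)\leq i$. For $n=1$, take a tree $T$ on $\omega\times\omega$ such that $x\in A$ holds precisely if the section $T_x$ is well-founded. Then the finite sets
\begin{equation*}
u_s:=\{y_i\,|\,i\leq\len(s)\text{ and }(s\res\len(y_i),y_i)\in T\},
\end{equation*}
with the Kleene-Brouwer order and the inclusion maps, are as required.

Now let $A=\{x\,|\,\forall y\,(x,y)\notin B\}$ for a $\bPi^1_n$-set $B$. Viewing $(x,y)$ as a sequence of pairs, we inductively obtain a system $(v_{s,y})$ for $B$ in $\K_{n-1}$, indexed by finite sequences of equal length. For $V$ in $\K_{n-1}$ put
\begin{equation*}
u_s(V):=\{(y_i,e)\,|\,i\leq\len(s)\text{ and }e:v_{s\res\len(y_i),y_i}\to V\}.
\end{equation*}
We identify $(y,e)$ with the sequence of pairs $(y(j),e\res(j+1))$ for $j<\len(y)$. These sequences carry the Kleene-Brouwer order, where the first differing pairs are compared lexicographically. As the lengths are bounded, $u_s(V)$ is a well-order. With $\supp(y,e)=\rng(e)$ we get an $n$-ptyx $u_s$ that has $\len(s)$ terms. The inclusions turn these ptykes into a system.

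The union $u_x(V):=\bigcup_k u_{x\res k}(V)$ is ill-founded precisely if the underlying tree has a branch, i.e.~if there is a thread into $V$ over some pair $(x,y)$. So $x\in A$ holds precisely if $u_x$ is a ptyx. In that case the inclusions into $u_x$ form a thread over~$x$. Conversely, a thread into a ptyx $P$ embeds each $u_x(V)$ into the well-order~$P(V)$.
\end{proof}

We can now derive determinacy:

\begin{theorem}\label{thm:lower}
Let $n\geq 1$. If $\K_{n-1}$ satisfies the isomorphism principle, then $\bPi^1_n$-determinacy holds.
\end{theorem}
\begin{proof}
Adding a dummy move if necessary, we may assume that player~I begins and that player~II wins when the play lies in the $\bPi^1_n$-set $A$. Fix a system $(u_s)$ for~$A$. We assume that II has no winning strategy and construct one for~I.

A \emph{state} over $V$ is a pair $c=(s,e)$, where $s$ has even length and $e:u_s\to V$. For $b\in\omega$, a \emph{$b$-successor} of $c$ is a state $(s^\frown\langle b,a\rangle,e')$ with $e'\res\len(s)=e$. Write $c^*$ for the unique state with $s=\langle\rangle$. By recursion on $k$, a \emph{$k$-plan} for $c$ is a tuple
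\begin{equation*}
(c;\pi_0,\dots,\pi_{k-1})
\end{equation*}
in which each $\pi_b$ is a $(k-1-b)$-plan for some $b$-successor of $c$. We identify $c$ with its only $0$-plan. Let $G_0(V)$ consist of all plans, all pairs $(c,b)$ of a state and a number, and a further element $\top$. The relation $\prec$ is given by the following clauses:
\begin{enumerate}[label=(\alph*)]
\item $(c;\pi'_0,\dots,\pi'_k)\prec(c;\pi_0,\dots,\pi_{k-1})$ if $\pi'_b\prec\pi_b$ holds for all $b<k$,
\item $d\prec(c,b)$ if $d$ is a $b$-successor of $c$,
\item $c^*\prec\top$.
\end{enumerate}
This defines a graph $G_0$. The support of an element is the union of the ranges of all morphisms that occur in it.

We first show $\rk(c^*)<\infty$, over any $V$. If a state $c$ starts an infinite descending sequence, then the components with index $b$ form an infinite descending sequence that starts with a $b$-successor of $c$. So in case $\rk(c^*)=\infty$, player~II could answer every move $b$ by passing to a $b$-successor of rank $\infty$. Each resulting play would have a thread, and this would be a winning strategy for~II.

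Next we show that every state $c$ admits a number $b$ with
\begin{equation}\label{eq:good-move}
\rk(c,b)\leq\rk(c).
\end{equation}
If not, then $\alpha:=\rk(c)$ is an ordinal, and for each $b$ there is a $b$-successor $d_b$ with $\rk(d_b)\geq\alpha$. By induction on $\gamma\leq\alpha$, a plan $(c;\pi_0,\dots,\pi_k)$ has rank at least $\gamma$ if all the $\pi_b$ do. Indeed, for $\gamma'<\gamma$ we can pick $\pi'_b\prec\pi_b$ of rank at least $\gamma'$ and apply the induction hypothesis to $(c;\pi'_0,\dots,\pi'_k,d_{k+1})$. In particular $(c;d_0)$ has rank at least~$\alpha$. This contradicts $(c;d_0)\prec c$.

In order to apply Proposition~\ref{prop:ranks} we truncate the ranks. Let $C(V)\subseteq G_0(V)$ consist of $\top$ and the plans for $c^*$. This set is downward closed and well-founded. Put $G(V):=G_0(V)\times C(V)$, where $\prec$ holds between pairs if it holds in both coordinates. Then $G$ has well-founded values, and $(\sigma,\top)$ has rank
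\begin{equation*}
\rho(\sigma):=\min\{\rk(\sigma),\rk(\top)\}.
\end{equation*}
Let $(F,\eta)$ be the inflation that the proposition provides for $G$. For each $s$ of even length, choose $b_s$ as in~\eqref{eq:good-move} for the state $(s,\eta_{u_s})$ over $F(u_s)$. The strategy of player~I is to play $b_s$ in position $s$.

Suppose that a play $x$ follows this strategy and lies in $A$. Take a thread of morphisms $e_k:u_{x\res k}\to U$, and consider the states $c_k:=(x\res2k,\eta_U\circ e_{2k})$ over~$F(U)$. We have $\eta_U\circ e_{2k}=F(e_{2k})\circ\eta_{u_{x\res 2k}}$. So the choice of $F$ and of $x(2k)=b_{x\res 2k}$ ensures
\begin{equation*}
\rho(c_k,x(2k))\leq\rho(c_k).
\end{equation*}
Also, $c_{k+1}$ is an $x(2k)$-successor of $c_k$. Hence $\rk(c_k)<\rk(\top)$ implies
\begin{equation*}
\rk(c_{k+1})<\rk(c_k,x(2k))\leq\rk(c_k).
\end{equation*}
In view of $c_0=c^*\prec\top$ we get an infinite descending sequence of ordinals. This contradiction shows that the strategy wins.
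\end{proof}

\section{Measures on ptykes}

In this section we use determinacy to embed any $n$-ptyx into a larger one, in such a way that its terms become indiscernible. We begin by specifying the properties that will be unable to tell them apart.

For $n\geq0$, a code for an $n$-ptyx is a real that lists its terms, sorts and edges, after the terms have been numbered. Graphs are coded in the same way, and the object of $\K_{-1}$ is coded by a fixed real. A \emph{pointed object} of sort $q$ is a pair $(V,g)$ with $g:q\to V$. It is coded by a code for $V$ and the finite tuple~$g$.

\begin{definition}
A \emph{test} of sort $q\in\Fin(\K_n)$ is a $\bDelta^1_2$-set $A$ of reals that does not distinguish between codes of isomorphic pointed objects of sort $q$. We write $(V,g)\in A$ if the codes of $(V,g)$ lie in $A$.
\end{definition}

Nothing is required of reals that are not codes. By Proposition~\ref{prop:next-type}, a Borel function computes a copy of $G(V)$ from codes for $G$ and $V$. Furthermore, $\rk(\sigma)\leq\rk(\tau)$ and $\rk(\sigma)=\infty$ are analytic properties of a countable relation with distinguished elements. All tests that we define below are countable Boolean combinations of such properties and Borel conditions. So they are $\bDelta^1_2$, uniformly in a code for~$G$.

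\begin{definition}
A \emph{measure} on $\K_n$ singles out certain tests of each sort, which are called \emph{large}, such that the following holds:
\begin{enumerate}[label=(M\arabic*)]
\item For any object $U$ and any countable set of tests there is a \emph{generic} morphism $f:U\to V$. This means that each test $A$ from the set, say of sort $q$, and each $e:q\to U$ satisfy
\begin{equation*}
(V,f\circ e)\in A\quad\Leftrightarrow\quad A\text{ is large}.
\end{equation*}
\item If $B\subseteq\omega^\omega\times\omega^\omega$ is $\bDelta^1_2$ and all sections $B_z$ are tests of sort $q$, then the set $\{z\,|\,B_z\text{ is large}\}$ is $\bDelta^1_{n+3}$.
\end{enumerate}
\end{definition}

By (M1), the largeness of a test depends only on the pointed objects that it contains. If it is large, we say that the corresponding property holds for \emph{almost all}~$(V,g)$. When we speak of a generic morphism, we refer to the countably many tests that occur in the argument at hand. Note that $f\circ h$ is generic if $f$ is. Our aim is the following result:

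\begin{theorem}\label{thm:measure}
Let $n\geq0$. If $\bDelta^1_{n+2}$-determinacy holds, then there is a measure on~$\K_n$.
\end{theorem}

On $\K_{-1}$ we get a measure by declaring that a test is large if it contains the only pointed object. Arguing by induction, we fix $n\geq0$ and a measure on $\K_{n-1}$ for the rest of this section. The letters $U,V$ and $q,r$ will denote objects and sorts of~$\K_{n-1}$, while $P$ and $p$ denote objects and sorts of $\K_n$.

Our first step is to turn any graph $G$ on $\K_{n-1}$ into a ptyx. Call a term $t\in|G|$ \emph{proper} if $\rk(t[g])<\infty$ holds for almost all $(V,g)$. Proper terms $t,t'$ of the same sort are \emph{equivalent} if $\rk(t[g])=\rk(t'[g])$ holds for almost all $(V,g)$. By evaluating at a generic $g$ one sees that this is an equivalence relation. Write $\bar t$ for the class of $t$.

\begin{definition}
Let $\Lambda_G(U)$ be the set of pairs $(\bar t,e)$, where $t$ is a proper term of some sort $q$ and $e:q\to U$. To order this set, pick a generic $f:U\to V$. Compare pairs by the ordinal $\rk(t[f\circ e])$ first, by the position of $q$ in $\Fin(\K_{n-1})$ second, and by $e$ last. For $h:U'\to U$ put $\Lambda_G(h)(\bar t,e):=(\bar t,h\circ e)$.
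\end{definition}

The point of the construction is that it forgets the names of the terms:

\begin{lemma}\label{lem:Lambda}
The functor $\Lambda_G$ is an $n$-ptyx, and its terms correspond to the classes~$\bar t$. If $\phi:|G|\to|H|$ is a sort preserving surjection with $\rk(t[e])=\rk(\phi(t)[e])$ for all $t$ and $e$, then $\phi$ induces an isomorphism $\Lambda_G\cong\Lambda_H$.
\end{lemma}
\begin{proof}
By genericity, $\rk(t[f\circ e])$ is an ordinal that depends only on $(\bar t,e)$. It also determines $\bar t$ once $e$ is given. Hence we have defined a well-order. Given $(\bar t,e)$ and~$(\bar t',e')$, write $e=d\circ e_0$ and $e'=d\circ e'_0$, where $d:r\to U$ has range $\rng(e)\cup\rng(e')$. Then $\rk(t[f\circ e])\leq\rk(t'[f\circ e'])$ holds precisely if we have
\begin{equation}\label{eq:ae-comparison}
\rk(t[g\circ e_0])\leq\rk(t'[g\circ e'_0])\quad\text{for almost all $(V,g)$ of sort $r$}.
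\end{equation}
So the order does not depend on $f$. We can thus use $f\circ h$ to compute the order on~$\Lambda_G(U')$, which shows that $\Lambda_G(h)$ is an embedding. By (T2) the set $\rng(e)$ is a support for $(\bar t,e)$. For the last claim, use a morphism that is generic for the tests of both graphs.
\end{proof}

We now describe a game $\mathcal G(p,A)$, for any test $A$ of sort $p\in\Fin(\K_n)$. Let $N_p$ be a countable set of sorted symbols. It contains a symbol $(t,k)$ with the same sort as $t$, for each $t\in|p|$ and $k\in\omega$, as well as infinitely many further symbols of each sort from $\Fin(\K_{n-1})$. In each move a player either passes or names a possible edge over~$N_p$. Thus the players enumerate two graphs $G_\I$ and $G_\II$ with trace $N_p$.

A \emph{location} over $V$ is an element of the lexicographic product $p(V)\times\omega$. We identify the location $\ell=(t[e],k)$ with the element $(t,k)[e]$ of either graph, and write $\rk_\I(\ell)$ and $\rk_\II(\ell)$ for its ranks in $G_\I(V)$ and $G_\II(V)$. A player is \emph{at fault} in $V$ if he has rank $\infty$ at some location $\ell$, while his opponent has ordinal ranks at all locations $\ell'\leq\ell$. This is a test of sort $0$. A player is \emph{to blame} if he is at fault in almost all~$V$. The two players are never at fault in the same $V$. By (M1), at most one of them is to blame.

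Let $G$ be the disjoint union of $G_\I$ and $G_\II$. Suppose there is a morphism $j:p\to\Lambda_G$ such that each $t\in|p|$ and each term $w$ in the class $j(t)$ satisfy
\begin{equation}\label{eq:outcome}
\rk(w[g])=\sup_{k\in\omega}\max\{\rk_\I(t[g],k),\rk_\II(t[g],k)\}\quad\text{for almost all }(V,g).
\end{equation}
Then $j$ is unique, again by (M1), and we call $(\Lambda_G,j)$ the \emph{outcome} of the play.

\begin{definition}\label{def:large}
Player~I wins a play of $\mathcal G(p,A)$ if player~II is to blame, or if nobody is to blame and the outcome exists and lies in $A$. We call $A$ \emph{large} if I has a winning strategy in $\mathcal G(p,A)$ or II has a winning strategy in $\mathcal G(p,\omega^\omega\setminus A)$.
\end{definition}

In both cases we say that the strategy \emph{witnesses} that $A$ is large. The owner of a witnessing strategy is never to blame. If his opponent is not to blame either, and if the outcome exists, then it lies in $A$. Let us determine the complexity of the game:

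\begin{lemma}\label{lem:complexity}
If $B$ is $\bDelta^1_2$ and all sections $B_z$ are tests of sort $p$, then the set of pairs $(z,y)$ such that I wins the play $y$ of $\mathcal G(p,B_z)$ is $\bDelta^1_{n+2}$.
\end{lemma}
\begin{proof}
Consider the assertions that a given player is to blame, that a given term of $G$ is proper, and that given terms are equivalent, together with the instances of~\eqref{eq:ae-comparison} and~\eqref{eq:outcome}. Note that the equation in~\eqref{eq:outcome} is a countable combination of rank comparisons when $\rk(w[g])<\infty$: it says that no rank on the right exceeds $\rk(w[g])$, and that the rank of each predecessor of $w[g]$ is exceeded. Each of these countably many assertions is a $\bDelta^1_{n+2}$-property of $y$, by (M2) for $\K_{n-1}$. From the sequence of their truth values, a Borel function decides whether the outcome exists and computes a code for it. So this code is given by a function of $y$ whose graph is $\bDelta^1_{n+2}$. The claim follows since $B$ is $\bDelta^1_2$ and $n\geq 0$.
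\end{proof}

The following is the central step of the construction:

\begin{proposition}\label{prop:boards}
Consider an $n$-ptyx $P$. For each $b\in\omega$, let $A_b$ be a large test of sort $p_b$, and let $e_b:p_b\to P$ be a morphism. Then there is a morphism $j:P\to P'$ of $n$-ptykes such that $(P',j\circ e_b)\in A_b$ holds for all $b$.
\end{proposition}
\begin{proof}
Choose strategies $S_b$ that witness the largeness of the $A_b$. We will play against all of them at once, on separate boards. Write $G_b$ for the graph that $S_b$ is going to enumerate. Consider the disjoint union
\begin{equation*}
N:=\big(|P|\times(\omega+1)\big)\sqcup\bigsqcup_{b\in\omega}N_{p_b},
\end{equation*}
where $(t,k)$ has the same sort as $t$. Let $H$ be the graph with trace $N$ in which
\begin{equation*}
H(V)=\big(P(V)\times(\omega+1)\big)\sqcup\bigsqcup_{b\in\omega}G_b(V)
\end{equation*}
carries the following relations and no others:
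\begin{enumerate}[label=(\alph*)]
\item the lexicographic order on $P(V)\times(\omega+1)$,
\item the relation of each $G_b(V)$,
\item $(\sigma,k)\prec(e_b\sigma,k+1)$ for each location $(\sigma,k)$ in $G_b(V)$, where $e_b\sigma\in P(V)$ is the image of $\sigma\in p_b(V)$ under $e_b$.
\end{enumerate}
There are sort preserving bijections $\theta_b:N\to N_{p_b}$ with $\theta_b(e_b(t),k)=(t,k)$ for $t\in|p_b|$ and $k\in\omega$, since infinitely many symbols of each sort remain on both sides.

On board $b$ we enumerate the copy of $H$ under $\theta_b$. To see that this is possible, note that the edges for (a) and (c) are known in advance. We list them in our moves with even index. Fix a pairing function with $m\leq\langle b',m\rangle$. In our move with index $2\langle b',m\rangle+1$ we copy the move with index $m$ of $S_{b'}$, on every board. That move depends only on our moves with index at most $m$. So all plays are defined by a simultaneous recursion.

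Since $G_b(V)$ is downward closed in $H(V)$, its elements have the same ranks in both graphs. Write $\rho(\ell)$ for the rank of $\ell\in P(V)\times(\omega+1)$ in $H(V)$. On board~$b$, our own rank at the location $(\sigma,k)$ is then $\rho(e_b\sigma,k)$. Now that the plays are fixed, we can consider generic morphisms for their tests. We claim:
\begin{equation}\label{eq:rho-finite}
\text{If $f:U\to V$ is generic, then $\rho(\ell)<\infty$ for all $\ell\in P(V)\times(\omega+1)$.}
\end{equation}
To prove this, suppose that some $G_b(V)$ has a location $(\sigma,k)$ of rank $\infty$. Choose $b,\sigma,k$ such that $\ell_0:=(e_b\sigma,k)$ is minimal in the well-order $P(V)\times(\omega+1)$. By induction we get $\rho(\ell)<\infty$ for all $\ell\leq\ell_0$. Indeed, the predecessors of $\ell$ from~(a) are covered by the induction hypothesis, and those from (c) have ordinal rank by the minimality of $\ell_0$. So the owner of $S_b$ is at fault in $V$. As $f$ is generic, he is to blame, which is impossible. Hence all locations in all $G_b(V)$ have ordinal rank. The same induction, now over all $\ell$, yields~\eqref{eq:rho-finite}.

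By~\eqref{eq:rho-finite} we are not to blame on any board. It also follows that the terms $(t,\omega)$ of $H$ are proper, and that $\sigma\mapsto\rho(\sigma,\omega)$ is strictly increasing on $P(V)$ whenever $f:U\to V$ is generic. In view of the order on $\Lambda_H(U)$, we obtain a morphism
\begin{equation*}
j:P\to P':=\Lambda_H\qquad\text{with}\qquad j(t)=\overline{(t,\omega)}.
\end{equation*}

It remains to compute the outcome on board $b$. The graph $G$ of this play is the disjoint union of $G_b$ and a copy of $H$. The inclusion and $\theta_b^{-1}$ combine to a surjection $|G|\to|H|$ that preserves sorts and ranks. By Lemma~\ref{lem:Lambda} it induces an isomorphism $\Lambda_G\cong\Lambda_H$. Due to (c), the rank of $(\sigma,k)$ in $G_b(V)$ is at most $\rho(e_b\sigma,k+1)$. For $\sigma=t[g]$ the right side of~\eqref{eq:outcome} is therefore equal to
\begin{equation*}
\sup_{k\in\omega}\rho(e_b\sigma,k)=\rho(e_b\sigma,\omega).
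\end{equation*}
So the outcome exists and is isomorphic to $(\Lambda_H,j\circ e_b)$. As nobody is to blame, it lies in $A_b$.
\end{proof}

We can now finish the induction step:

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
By Lemma~\ref{lem:complexity}, each game $\mathcal G(p,A)$ is determined. If I wins, then $A$ is large. If II wins, then the complement of $A$ is large. They cannot both be large, by Proposition~\ref{prop:boards} with $P=p$.

To obtain (M1) for an $n$-ptyx $P$, replace each of the given tests by its complement if it is not large. Then apply the proposition to the countably many pairs of such a test and a morphism from its sort to $P$. (If there is no such pair, take the identity.) Concerning (M2), Lemma~\ref{lem:complexity} shows that the set of $z$ for which $B_z$ is large is $\bSigma^1_{n+3}$. The same holds for the set of $z$ for which the complement of $B_z$ is large. These two sets are complementary.
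\end{proof}

\section{Natural comparisons}

It remains to turn indiscernibles into functors. Fix ptykes $P$ and $Q$ on a type~$\K$. To each object $V$ we assign a relational structure $V^*$ with universe $|V|$, where empty structures and nullary relations are allowed. Its language is countable and comprises
\begin{enumerate}[label=(\roman*)]
\item for each sort $q$, the set $M_q$ of all tuples that are morphisms $q\to V$,
\item for all terms $s\in|P|$ and $t\in|Q|$, the set $C_{s,t}$ of pairs $(e,e')$ such that $s[e]\in P(V)$ and $t[e']\in Q(V)$ have the same rank.
\end{enumerate}
The next result is a version of the Ehrenfeucht-Mostowski construction.

\begin{proposition}\label{prop:em}
Assume that we have a morphism $f_U:U\to V_U$ for each object~$U$, such that the following holds:
\begin{enumerate}[label=(\alph*)]
\item The truth value of $\otp(P(V_U))\leq\otp(Q(V_U))$ does not depend on $U$.
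\item For each sort $q$, the set of first order formulas that the tuple $f_U\circ e$ satisfies in $V_U^*$ does not depend on $U$ and $e:q\to U$.
\end{enumerate}
Then $P$ and $Q$ are compared by a finitary inflation.
\end{proposition}
\begin{proof}
Let $d_U$ be the set of elements that are definable in $V_U^*$ with parameters from $\rng(f_U)$. By (T1) there is a morphism $F(U)\to V_U$ with range $d_U$. We use it to identify $|F(U)|$ with $d_U$. Then $P(F(U))$ consists of the elements of $P(V_U)$ with support in $d_U$, and likewise for $Q$. By (T2) the morphism $f_U$ factors through a morphism $\eta_U:U\to F(U)$.

Consider $h:U\to U'$. By~(b), the assignment $f_U(x)\mapsto f_{U'}(h(x))$ is a partial elementary map from $V_U^*$ to $V_{U'}^*$. It has a unique elementary extension $F(h):d_U\to d_{U'}$. This extension preserves the relations $M_q$, so that it is a morphism by (T2) and~(T3). Uniqueness ensures that $F$ is a functor, and $\eta$ is natural by construction. If a formula defines $y\in d_U$ from the parameters $f_U\circ e$ with $e:q\to U$, then the same formula defines an element of $d_q$ from $f_q$, again by~(b). This element is mapped to $y$ by $F(e)$. Hence $F$ is finitary.

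By (a) and symmetry, we may assume that each $P(V_U)$ has an isomorphism $c_U$ onto an initial segment of $Q(V_U)$. Each relation $C_{s,t}$ is the graph of a partial injection between tuples. So if we have $c_U(s[e])=t[e']$, then the tuples $e$ and $e'$ are definable from each other. Thus one of them lies in $d_U$ precisely if the other does. This means that $c_U$ maps $P(F(U))$ onto $\rng(c_U)\cap Q(F(U))$, which is an initial segment of $Q(F(U))$. These restrictions are natural in $U$, because $F(h)$ preserves the relations~$C_{s,t}$.
\end{proof}

We now have all ingredients for the results from the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to establish the displayed implications for each~$n\geq1$. Assume $\bDelta^1_{n+1}$-determinacy, and let $P$ and $Q$ be $n$-ptykes. By Theorem~\ref{thm:measure} there is a measure on $\K_{n-1}$. For each first order formula $\psi$, the property $V^*\vDash\psi(g)$ is a test, as it is a countable Boolean combination of Borel conditions and rank comparisons in $P(V)\sqcup Q(V)$. The same holds for $\otp(P(V))\leq\otp(Q(V))$, which says that each element of $P(V)$ has the rank of some element of $Q(V)$. For every $U$, choose a morphism $f_U$ that is generic for these countably many tests. Then Proposition~\ref{prop:em} applies and yields $\mathrm{(ii)}_n$.

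Statement $\mathrm{(ii)}_n$ implies $\mathrm{(iii)}_n$, since no well-order is isomorphic to a proper initial segment of itself. The last implication is Theorem~\ref{thm:lower}.
\end{proof}

For dilators we can replace the measure by Silver indiscernibles, which gives the exact strength.

\begin{proof}[Proof of Theorem~\ref{thm:dilators}]
Assume (i), and let the real $x$ code the dilators $D$ and~$E$. By Harrington's theorem~\cite{harrington}, the sharp of $x$ exists. Let $(\iota_\xi)$ enumerate the Silver indiscernibles for $(L[x],\in,x)$, and recall that $\iota_\xi$ is countable for $\xi<\omega_1$ (see~\cite[Section~9]{kanamori}). For a well-order $U$ of type $\alpha<\omega_1$, put $V_U:=\iota_\alpha$, and let $f_U$ send the element of rank $\xi$ to $\iota_\xi$. The orders $D(\gamma)$ and $E(\gamma)$, their rank functions and the structure $\gamma^*$ lie in $L[x]$, where they are uniformly definable from $x$ and the ordinal~$\gamma$. So indiscernibility yields conditions (a) and~(b) of Proposition~\ref{prop:em}. Hence $D$ and $E$ are compared by a finitary inflation $F$. By Lemma~\ref{lem:inflation-dilator}(b), the functor $X\mapsto F(X^\circ)$ is a non-constant dilator, and it witnesses (ii).

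As before, (ii) implies (iii). By Lemma~\ref{lem:inflation-dilator}(a), statement (iii) implies the isomorphism principle for $\K_0$. Now (i) follows from Theorem~\ref{thm:lower}.
\end{proof}

The Bachmann-Howard fixed points of~\cite{freund-categorical} are obtained from the given dilator by a predicative construction. No such construction is possible in the present case:

\begin{corollary}
Each of the statements (ii) and (iii) from Theorem~\ref{thm:dilators}, restricted to computable $D$ and $E$, is equivalent to the existence of $0^\sharp$. Furthermore, there are computable and pointwise isomorphic dilators $D$ and $E$ such that no non-constant dilator $F$ with a code in $L$ satisfies $D\circ F\cong E\circ F$.
\end{corollary}
\begin{proof}
For computable $D$ and $E$ the previous proof uses $0^\sharp$ only. Conversely, let $A$ be a lightface $\Pi^1_1$-set. Then the system from Lemma~\ref{lem:complete} and the graph $G$ from the proof of Theorem~\ref{thm:lower} can be taken to be computable. The same holds for the two dilators from the proof of Proposition~\ref{prop:ranks}. So the restriction of (iii) implies lightface $\Pi^1_1$-determinacy, which entails that $0^\sharp$ exists~\cite{harrington}.

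It follows that $L$ contains a computable counterexample $(D,E)$ to (iii). Being a dilator and being pointwise isomorphic are $\Pi^1_2$-properties, and the existence of a natural isomorphism is $\Sigma^1_1$. Thus the second claim holds by Shoenfield absoluteness.
\end{proof}

Finally, we explain why the inflations in Theorem~\ref{thm:main} are not required to preserve pullbacks.

\begin{remark}\label{rmk:pullbacks}
For $n=2$ this requirement would make statement (iii) false. Given a dilator $V$ and a term $a$ of sort $1$, let $I_a$ be the initial segment of $V(\omega)$ that is generated by the elements $a[k]$ with $k\in\omega$. With $Z(V):=(V(\omega)+1)\cdot\omega$, the $2$-ptykes
\begin{equation*}
P(V):=\sum_a\big(I_a+1+Z(V)\big)\qquad\text{and}\qquad Q(V):=\sum_a\big(V(\omega)+Z(V)\big)
\end{equation*}
are pointwise isomorphic. If $V(\omega)\setminus I_a$ has a least element $\sigma_a$, then the isomorphism sends the point after $I_a$ to $\sigma_a$, within the summand for $a$. Suppose that an inflation $F$ makes this isomorphism natural. Consider the dilator $U(X)=X\times 2+X\times2$, with lexicographic products. It has terms $a,b$ in the first summand and $a',b'$ in the second, which we identify with their images in $F(U)$. Write $e_a:\Id\to U$ for the morphism with range $\{a\}$, and similarly for the other terms. In $F(U)(\omega)$ we have $I_a=I_b$ and thus $\sigma_a=\sigma_b\leq a'[0]$. By naturality, the term of $\sigma_a$ lies in the ranges of both $F(e_a)$ and $F(e_b)$. If $F$ preserved pullbacks, it would come from~$F(0)$, on which $F(e_a)$ and $F(e_{a'})$ agree. Naturality would then yield $\sigma_a=\sigma_{a'}>a'[0]$, a contradiction.
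\end{remark}

Two questions remain open. The first is whether $\bPi^1_n$-determinacy suffices for the comparability of $n$-ptykes when $n\geq2$. It parallels the level-by-level conjecture of Kechris and Jeon~\cite{jeon}. The second is whether comparability keeps its strength if one asks for an arbitrary natural embedding, rather than an isomorphism onto an initial segment.

\end{document}
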